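# The decay threshold for time-periodic Navier–Stokes–Fourier flows in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deguchi proved that perturbations of a small time-periodic Navier–Stokes–Fourier flow in $\mathbb R^3$ decay in $\dot H^s$ at the heat rate for $|s|\le 3/2-\varepsilon$. His theorem requires five derivatives, and the size $\delta$ of the data must be small in terms of $\varepsilon$. We prove the heat rate up to $s=3/2-K\delta$ and show that this threshold is sharp apart from the value of $K$. Moreover, for every small localized periodic force with nonzero mean net force, the heat rate fails in $L^\infty$ and for some $s<3/2$. The existence and stability theory is extended to every real regularity index $k>3/2$, to state-dependent coefficients, to non-periodic forces, and to rapidly oscillating forces of large amplitude.

## 1. Introduction

### 1.1. Setting

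We consider, for $x\in\mathbb R^3$,

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho v)=0,\\
&\partial_tv+v\cdot\nabla v+\rho^{-1}\nabla P=\rho^{-1}\operatorname{div}S+f,\\
&\rho c_V(\partial_t\theta+v\cdot\nabla\theta)+\theta P_\theta\operatorname{div}v=\operatorname{div}(\kappa\nabla\theta)+S:\nabla v .
\end{aligned}\tag{1.1}
$$

Here $S=2\mu Dv+\mu'(\operatorname{div}v)I$ and $Dv=\frac12(\nabla v+\nabla v^{\mathsf T})$. The coefficients $P,\mu,\mu',\kappa,c_V$ are smooth functions of $(\rho,\theta)$ near a positive state $(\rho_\infty,\theta_\infty)$. At that state we assume that $P_\rho$, $\mu$, $2\mu+\mu'$, $\kappa$ and $c_V$ are positive. No sign is imposed on $P_\theta$. We choose units so that $\rho_\infty=\mu(\rho_\infty,\theta_\infty)=1$, and write

$$U=(\sigma,v,\eta)=(\rho-1,v,\theta-\theta_\infty),\qquad y=(v,\eta).$$

Let $\Delta_j$ be the homogeneous Littlewood–Paley blocks, with radial nonnegative symbols supported in $3/4\le 2^{-j}|\xi|\le 8/3$. Put

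$$|u|_j=\|\Delta_ju\|_{L^2},\qquad [u]_r^2=\sum_{j\ge1}4^{jr}|u|_j^2,\qquad \|u\|_{s,r}=\sup_{j\le0}2^{js}|u|_j+[u]_r .$$

For $s<3/2$, let $Y^{s,r}$ be the Banach space of distributions $u=\sum_j\Delta_ju$ for which this norm is finite. Fix a real number $k>3/2$ and set

$$X=Y^{1/2,k}=\dot B^{1/2}_{2,\infty}\cap\dot H^k .$$

For $1\le p\le2$ put $s_p=\frac32-\frac3p$. Then $L^p\cap\dot H^{k-1}\subset Y^{s_p,k-1}$.

We allow forces of the form $f=g+\partial_tF$, with $g$ measurable in time and $F\in C(\mathbb R;Y^{-1/2,k+1})$. For a fixed such decomposition we write

$$\|f\|_{\mathcal F}=\sup_{t\in\mathbb R}\|g(t)\|_{-3/2,k-1}+\sup_{t\in\mathbb R}\|F(t)\|_{-1/2,k+1}.$$

A *solution* on an interval $I$ is a distributional solution with $U\in C(I;X)$ and $y\in L^2_{\rm loc}(I;Y^{1/2,k+1})$, taking values in the domain of the coefficients.

### 1.2. Previous results

Ma, Ukai and Yang [14] proved existence and stability of periodic solutions in dimensions $n\ge5$. The best result in dimension three that I know is Deguchi's [6]. It assumes constant $\mu,\mu',\kappa,c_V$, the condition $P_\theta>0$, an integer $k\ge5$, and a periodic force of size $\delta$ in $C(\mathbb R;\dot B^{-3/2}_{2,\infty}\cap\dot H^{k-1})$. It gives a periodic solution, small in $X$, whose small perturbations $\tilde U$ with $\tilde U(0)\in L^p$ decay at the *heat rate*

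$$\|\tilde U(t)\|_{\dot H^s}=O\big(t^{-(s-s_p)/2}\big).\tag{1.2}$$

This holds for $s>s_p$ and $|s|\le 3/2-\varepsilon$, provided $\delta\le\delta(\varepsilon)$.

For stationary barotropic flows, Deguchi [5] had obtained the rate (1.2), and its optimality, with three derivatives. Tsuda [15] proved an $L^\infty$ rate $t^{-3/(2p)+\varepsilon}$ for a range of $p$ and large viscosity, and records $t^{-3/(2p)}$ as the expected rate. The same $\varepsilon$-loss appears in the incompressible theory of Borchers and Miyakawa [2]. These results leave open whether the loss at $s=3/2$, or in $L^\infty$, is real.

### 1.3. Results

**Theorem 1.** *Let $k>3/2$. There are $\delta_0,K,C>0$, depending only on $k$ and the coefficients, with $K\delta_0<1/2$, such that the following holds whenever $\|f\|_{\mathcal F}\le\delta$ and $0<\delta\le\delta_0$.*

**(i)** *There is a solution $U_*$ on $\mathbb R$ with $\sup_t\|U_*\|_X\le C\|f\|_{\mathcal F}$. It is the only solution on $\mathbb R$ bounded by $C\delta_0$ in $X$. It is $T$-periodic, or stationary, if $f$ is.*

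**(ii)** *If $\|U_0\|_X\le\delta$, there is a unique solution $U$ on $[0,\infty)$ with $U(0)=U_0$, and $\sup_t\|U\|_X\le C\delta$. Put $\tilde U=U-U_*$, $\tilde U_0=\tilde U(0)$ and $s_*=\frac32-K\delta$. For $-\frac32\le s_0\le\frac12$ and $s_0\le s\le s_*$,*

$$\|\tilde U(t)\|_{s,k-1}\le C(1+t)^{-(s-s_0)/2}\|\tilde U_0\|_{s_0,k-1}.\tag{1.3}$$

*For $1\le p\le2$ and $s_p<s\le k-1$,*

$$\|\tilde U(t)\|_{\dot H^s}\le C_{s,p,\delta}\,(1+t)^{-(\min\{s,s_*\}-s_p)/2}\|\tilde U_0\|_{L^p\cap\dot H^{k-1}}.\tag{1.4}$$

*If $k>5/2$, then also*

$$\|\tilde U(t)\|_{L^\infty}\le C\delta^{-1}(1+t)^{-(3/2-K\delta-s_0)/2}\|\tilde U_0\|_{s_0,k-1}.\tag{1.5}$$

**(iii)** *If in addition $\tilde U_0\in L^1$ and $\int\tilde\sigma_0\,dx\ne0$, then $\liminf_{t\to\infty}t^{3/4+s/2}\|\tilde U(t)\|_{\dot H^s}>0$ for every $s$.*

The next theorem shows that the loss is real. It concerns two classes of forces, both with $F=0$, and a unit vector $e$.

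- **(A) Localized forces.** The force is $T$-periodic (possibly stationary), $\sup_t\int(1+|x|)^{1/2}|f|\,dx<\infty$, and the mean net force $b=\frac1T\int_0^T\!\int\rho_*f\,dx\,dt$ is nonzero. Here $e$ is any unit vector orthogonal to $b$.
- **(B) Critical forces.** The force is the smooth stationary field $f_\lambda$ defined in (6.2), with $\lambda>0$ small and $\|f_\lambda\|_{\mathcal F}\simeq\lambda$. Here $e=e_1$.

For example, every small smooth periodic force with compact spatial support and $0\le f_3\not\equiv0$ is of type (A).

**Theorem 2.** *After decreasing $\delta_0$, there is a constant $K'$ with the following property. To each force of type (A) or (B) with $\|f\|_{\mathcal F}\le\delta\le\delta_0$ there corresponds an exponent $\gamma>0$,*

$$\gamma=\frac{7|b|^2}{3840\pi^2}+O(|b|^3)\quad\text{in case (A)},\qquad \gamma=\frac35\lambda+O(\lambda^2)\quad\text{in case (B)}.$$

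*Let $\|U_0\|_X\le\delta$ and $-\frac32\le s_0<0$. Suppose that*

$$a=\lim_{\xi\to0}|\xi|^{s_0+3/2}\,\widehat{\tilde v_0}(\xi)\ \text{ exists},\qquad |a\cdot e|>K'\delta\,\|\tilde U_0\|_{s_0,k-1}.\tag{1.6}$$

*Then, for $6\le q\le\infty$,*

$$\liminf_{t\to\infty}\ t^{(3/2-\gamma-s_0)/2}\ \frac1t\int_t^{2t}\|\tilde U(\tau)\|_{L^q}\,d\tau>0 .\tag{1.7}$$

For integrable data and $s_0=-3/2$, the vector $a$ is simply $\int\tilde v_0\,dx$.

**Corollary 3.** *Let $f$ be a sufficiently small force of type (A) or (B). Let $1\le p\le2$ and $s>3/2-\gamma$. There are arbitrarily small $\tilde U_0\in L^p\cap H^\infty$ for which (1.2) is false. The same is true of the estimate $\|\tilde U(t)\|_{L^\infty}=O(t^{-3/(2p)})$.*

**What is new.** Theorem 1 contains the main theorem of [6]. The improvements are as follows.

1. *The threshold is determined up to a constant.* For $k\ge5/2$, the heat rate holds up to $3/2-K\delta$ for all data of size $\delta$. By case (B) it can fail above $3/2-c\delta$. So the best $\delta(\varepsilon)$ in [6] is comparable to $\varepsilon$. The lower restriction $s\ge-3/2+\varepsilon$ disappears.
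2. *The loss is generic.* By case (A) it occurs even for compactly supported forces. If $P,\mu,\mu'$ do not depend on $\theta$, the proof gives (1.7) for $(\tilde\sigma,\tilde v)$ alone. The loss-free barotropic $L^\infty$ rate described as expected in [15] is therefore false.
3. *Less regularity and structure are needed.* The condition $k\ge5$ becomes $k>3/2$, the whole range in which $X\subset L^\infty$. The coefficients may depend on the state.
4. *The force need not be periodic or of small amplitude.* For example, $f=\cos(nt)f_0(x)$ is admissible for any Schwartz field $f_0$ once $n$ is large. Take $F=n^{-1}\sin(nt)f_0$.

For an individual force of type (A) or (B), we locate the threshold between $3/2-K\delta$ and $3/2-\gamma$ but do not determine it exactly.

**Methods and credit.** The space $X$ and the use of divergence structure come from [5, 6], following Yamazaki [16]. The frequency-localized energy method is Danchin's [4]. We replace the modified energy of [6] by an entropy variable. Theorem 2 is proved by testing the momentum equation against a homogeneous solution of an adjoint problem. That Landau solutions describe the far field is known for incompressible flows [12, 11], and forces homogeneous of degree $-3$ were studied in [7]. Homogeneity exponents that vary with the Reynolds number are familiar in the theory of jets [8].

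## 2. Product estimates

Write $u^\ell=\sum_{j\le-1}\Delta_ju$ and $u^h=u-u^\ell$. Then $\Delta_ju^h=\Delta_ju$ for $j\ge1$, and $\|u^h\|_{H^r}\lesssim\|u\|_{s,r}$. The norm $\|u\|_{s,r}$ decreases in $s$, and $\|\nabla u\|_{s-1,r-1}\simeq\|u\|_{s,r}$. If $u\in X$, then $\nabla u\in H^{k-1}$ and $u\in L^q$ for $3<q\le\infty$. By Plancherel's theorem there is $c_0>0$ such that

$$\lim_{j\to-\infty}2^{-3j/2}|u|_j=c_0\Big|\int u\,dx\Big|\qquad(u\in L^1).\tag{2.1}$$

We use three standard facts; see [1, Chapter 2, in particular Theorem 2.61 and Lemma 2.100].

- Call $(r_1,r_2,r)$ *admissible* if $r_1+r_2>0$, $r\le\min\{r_1,r_2\}$ and $r<r_1+r_2-\frac32$. Then $H^{r_1}\cdot H^{r_2}\subset H^r$.
- If $\varphi$ is smooth, $\varphi(0)=0$ and $\|u\|_X$ is small, then $\|\varphi(u)\|_X\lesssim\|u\|_X$.
- For $0<r\le k$,

$$\sum_{j\ge1}4^{jr}\|[w\cdot\nabla,\Delta_j]u\|_{L^2}^2\lesssim\|\nabla w\|_{H^k}^2\|u\|_{H^r}^2.\tag{2.2}$$

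**Lemma 4.** *Let $(r_1,r_2,r)$ be admissible, $0<\varepsilon\le\frac12$ and $-\frac32\le s\le\frac32-\varepsilon$. With constants independent of $s$ and $\varepsilon$:*

(a) $\|wu\|_{s,r}\lesssim\varepsilon^{-1}\|w\|_{1/2,r_1}\|u\|_{s,r_2}$;

(b) $\|wu\|_{s-1,r}\lesssim\varepsilon^{-1}\|w\|_{1/2,r_1}\|u\|_{s,r_2}$ *if $s\ge0$;*

(c) $\|wu\|_{-3/2,r}\lesssim\varepsilon^{-1}\|w\|_{-3/2,r_1}\|u\|_{s,r_2}$.

*Proof.* Normalize both norms on the right to be $1$. By Bernstein's inequality, each derivative of $u^\ell$ of order $\ge0$ is $O(\varepsilon^{-1})$ in $L^\infty$, and each derivative of order $\ge2$ is $O(1)$ in $L^2$. For $w^\ell$, derivatives of order $\ge0$ are $O(1)$ in $L^\infty$, and those of order $\ge1$ are $O(1)$ in $L^2$. Hence $w^hu^h+w^\ell u^h+w^hu^\ell$ is $O(\varepsilon^{-1})$ in $H^r$. The product $w^\ell u^\ell$ has spectrum in a fixed ball, so $[w^\ell u^\ell]_r\lesssim\|\nabla^2(w^\ell u^\ell)\|_{L^2}\lesssim\varepsilon^{-1}$. This settles the high frequencies.

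For $j\le0$, Bony's decomposition and Bernstein's inequality give

$$|wu|_j\lesssim\sum_{|l-j|\le4}\ \sum_{i\le l}2^{3i/2}\big(|w|_l|u|_i+|u|_l|w|_i\big)+2^{3j/2}\sum_{l\ge j-4}\ \sum_{|i-l|\le1}|w|_l|u|_i .$$

The terms with $l\ge1$ in the last double sum add up to $O(1)$, because $r_1+r_2>0$.

In cases (a) and (b), the first part is $O(\varepsilon^{-1}2^{j(1-s)})$. The second is bounded by a constant times

$$2^{3j/2}\sum_{j-4\le l\le0}2^{-l(s+1/2)}=2^{-js}\sum_{j-4\le l\le0}2^{(j-l)(s+3/2)}2^l .$$

This is $O(2^{-js})$ for $s\ge-3/2$, and $O(2^{j(1-s)})$ for $s\ge0$.

In case (c), both parts are bounded by $C2^{3j/2}\sum_{l\le4}2^{l(3/2-s)}\lesssim\varepsilon^{-1}2^{3j/2}$. ∎

## 3. Structure of the system

The symbol $\varphi$ denotes a smooth tensor-valued function, and $\varphi_0$ one that vanishes at the origin. Both may change from term to term. With coefficients evaluated at the constant state, put

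$$LU=\Big(-\operatorname{div}v,\ \ \Delta v+(1+\mu')\nabla\operatorname{div}v-P_\rho\nabla\sigma-P_\theta\nabla\eta,\ \ \frac{\kappa\Delta\eta-\theta_\infty P_\theta\operatorname{div}v}{c_V}\Big).$$

Let $\mathbf F=(0,F,0)$ and $G=(0,g,0)+L\mathbf F$. Then $\|G\|_{-3/2,k-1}\lesssim\|f\|_{\mathcal F}$. The first component of $G$, which is $-\operatorname{div}F$, obeys the same bound in $H^k$.

### 3.1. The form used at high frequencies

System (1.1) reads

$$(\partial_t-L)(U-\mathbf F)=G+\big(-v\cdot\nabla\sigma-\sigma\operatorname{div}v,\ Q(U)\big),\tag{3.1}$$

$$Q(U)=\varphi_0(U)\nabla^2y+\varphi_0(U)\nabla U+\varphi(U)(\nabla U,\nabla y).$$

In particular $\partial_t(U-\mathbf F)\in L^2_{\rm loc}(I;L^2)$ for every solution. This justifies the chain rules below.

### 3.2. The form used at low frequencies

Let $\mathfrak s(\rho,\theta)$ be the local solution of the noncharacteristic problem

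$$\rho\,\mathfrak s_\rho+\frac{\theta P_\theta}{\rho c_V}\,\mathfrak s_\theta=0,\qquad \mathfrak s(1,\theta)=\theta-\theta_\infty .$$

Put $\nu=\mathfrak s_\theta/c_V$. Small solutions of (1.1) satisfy

$$\begin{aligned}
\partial_t(\rho\mathfrak s)+\operatorname{div}(\rho\mathfrak sv)&=\operatorname{div}(\nu\kappa\nabla\theta)-\kappa\nabla\nu\cdot\nabla\theta+\nu S:\nabla v,\\
\partial_t(\rho(v-F))+\partial_i\big(\rho v_i(v-F)\big)+\nabla P&=\operatorname{div}S+\rho g-\rho v\cdot\nabla F .
\end{aligned}$$

Define

$$W(U)=\big(\sigma,\ \rho(v-F),\ \rho\mathfrak s-\mathfrak s_\rho(1,\theta_\infty)\sigma\big)=U-\mathbf F+\varphi_0(U,F)U .$$

The linear part of the fluxes in the equation for $W$ gives $LU$, and $LU=LW+L\mathbf F-L(\varphi_0(U,F)U)$. Hence

$$(\partial_t-L)W=G+\mathcal N(U),\tag{3.2}$$

where

$$\mathcal N(U)=\sum_{1\le|\beta|\le2}\partial^\beta\big(\varphi_0(U,F)U\big)+\sum_i\partial_i\big(\varphi_0(U)\nabla U\big)+\big(0,\ \sigma g-\rho v\cdot\nabla F,\ \varphi(U)(\nabla U,\nabla U)\big).$$

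Note that $\mathcal N(0)=0$.

**Lemma 5.** *Suppose $\|U_1\|_X+\|U_2\|_X+\|f\|_{\mathcal F}\lesssim\delta$ with $\delta$ small, and put $\tilde U=U_1-U_2$. Then*

$$W(U_1)-W(U_2)=\tilde U+A\tilde U,\qquad\|A\|_X\lesssim\delta .$$

*Moreover $\mathcal N(U_1)-\mathcal N(U_2)=\mathcal N_1+\mathcal N_2$, where the first component of $\mathcal N_2$ vanishes. For $j\le0$, $0<\varepsilon\le\frac12$ and $0\le s\le\frac32-\varepsilon$,*

$$|\mathcal N_1|_j\lesssim\frac\delta\varepsilon\,2^{j(2-s)}\|\tilde U\|_{s,k-1},\qquad|\mathcal N_2|_j\lesssim\frac\delta\varepsilon\,2^{3j/2}\|\tilde U\|_{s,k-1}.\tag{3.3}$$

*Proof.* The first assertion follows from the mean value formula and the composition estimate.

Let $B,B'$ denote expressions of the form $\varphi(U_1,U_2)\nabla U_i$. By Lemma 4(a) they are $O(\delta)$ in $Y^{-1/2,k-1}\subset H^{k-1}$. The difference of the terms $\varphi_0(U)\nabla U$ has the form $\nabla(\varphi_0(U_1)\tilde U)+B\tilde U$. The difference of the terms $\varphi(U)(\nabla U,\nabla U)$ is a sum of expressions

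$$B\nabla\tilde U=\nabla(B\tilde U)-(\nabla B)\tilde U\qquad\text{and}\qquad BB'\tilde U .$$

Both $\nabla B$ and $BB'$ are $O(\delta)$ in $Y^{-3/2,k-2}$. For $BB'$, use $BB'\in L^1$ and the admissible triple $(k-1,k-1,k-2)$. The force terms have coefficients $g$ and $\varphi(U_1,U_2)\nabla F$, which obey the same bound. So we may take

$$\mathcal N_1=\sum_{1\le|\beta|\le2}\partial^\beta(A_\beta\tilde U),\qquad\mathcal N_2=\Gamma\tilde U,\qquad\|A_\beta\|_{1/2,k-1}+\|\Gamma\|_{-3/2,k-2}\lesssim\delta,$$

where the first row of $\Gamma$ is zero. Apply Lemma 4(b) with $(k-1,k-1,k-2)$ and Lemma 4(c) with $(k-2,k-1,k-3)$. ∎

### 3.3. Linear estimates

**Lemma 6.** *There is $c>0$ such that*

$$|e^{tL}u|_j\lesssim e^{-c4^jt}|u|_j\qquad(j\le0,\ t\ge0).\tag{3.4}$$

*If $0<r\le k$ and $U=(\sigma,y)$ solves $(\partial_t-L)U=(-w\cdot\nabla\sigma^h+H_1,\ H_2)$, then*

$$\begin{aligned}
[U(t)]_r^2+\int_0^te^{-c(t-\tau)}[y]_{r+1}^2\,d\tau\lesssim{}&e^{-ct}[U(0)]_r^2\\
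&+\int_0^te^{-c(t-\tau)}\big(\|w\|_{1/2,k+1}^2\|\sigma^h\|_{H^r}^2+[H_1]_r^2+[H_2]_{r-1}^2\big)d\tau .
\end{aligned}\tag{3.5}$$

*Proof.* Write $U_j=\Delta_jU$. Unmarked norms are $L^2$ norms. The first-order part of $L$ is skew-symmetric for the norm

$$\|U\|_\circ^2=P_\rho\|\sigma\|^2+\|v\|^2+\frac{c_V}{\theta_\infty}\|\eta\|^2 .$$

Without sources we therefore have

$$\frac d{dt}\|U_j\|_\circ^2\le-c\|\nabla y_j\|^2,\qquad\frac d{dt}\langle v_j,\nabla\sigma_j\rangle\le-\frac{P_\rho}2\|\nabla\sigma_j\|^2+C(1+4^j)\|\nabla y_j\|^2 .$$

For a small fixed $c'>0$, the quantity $\mathcal E_j=\|U_j\|_\circ^2+c'(1+4^j)^{-1}\langle v_j,\nabla\sigma_j\rangle$ is equivalent to $\|U_j\|^2$. It satisfies

$$\mathcal E_j'+c\big(4^j\|y_j\|^2+\min\{1,4^j\}\|\sigma_j\|^2\big)\le0 .$$

This proves (3.4).

Now include the sources and let $j\ge1$. The source for $\sigma_j$ is $-w\cdot\nabla\sigma_j+\Xi_j$, where $\Xi_j=[w\cdot\nabla,\Delta_j]\sigma^h+\Delta_jH_1$. After integration by parts, the sources add to $\mathcal E_j'$ at most a constant times

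$$\big(\|w\|_{W^{1,\infty}}\|\sigma_j\|+\|\Xi_j\|+2^{-j}|H_2|_j\big)\big(\|\sigma_j\|+2^j\|y_j\|\big).$$

Young's inequality gives

$$\mathcal E_j'+c\big(\mathcal E_j+4^j\|y_j\|^2\big)\lesssim\|w\|_{W^{1,\infty}}^2\|\sigma_j\|^2+\|\Xi_j\|^2+4^{-j}|H_2|_j^2 .\tag{3.6}$$

Integrate in time, multiply by $4^{jr}$, sum over $j\ge1$, and use (2.2). ∎

## 4. Proof of Theorem 1

### 4.1. The initial value problem

**Proposition 7.** *If $\delta'=\|U_0\|_X+\|f\|_{\mathcal F}$ is small, there is a unique solution on $[0,\infty)$ with initial value $U_0$. It satisfies*

$$\sup_{t\ge0}\Big(\|U(t)\|_X^2+\int_t^{t+1}\|y\|_{1/2,k+1}^2\,d\tau\Big)\lesssim\delta'^2.\tag{4.1}$$

*Proof. A priori estimate.* Suppose that $\Lambda=\sup_{[0,t_1]}\|U\|_X$ is small. Lemma 4(a), with $s=1/2$ and the triples $(k,k,k)$ and $(k,k-1,k-1)$, gives

$$\|v\cdot\nabla\sigma^\ell\|_X+\|\sigma\operatorname{div}v\|_X+\|v\cdot\nabla\sigma\|_{1/2,k-1}+\|Q(U)\|_{1/2,k-1}\lesssim\Lambda\big(\Lambda+[y]_{k+1}\big).\tag{4.2}$$

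Apply (3.5) to $U-\mathbf F$ with $r=k$ and $w=v$, and absorb the term $\Lambda^2[y]_{k+1}^2$. We obtain

$$[U(t)]_k^2+\int_0^te^{-c(t-\tau)}[y]_{k+1}^2\,d\tau\lesssim\delta'^2+\Lambda^4.\tag{4.3}$$

For $j\le0$, Lemma 5 with $U_2=0$ and $s=1/2$ gives $|G+\mathcal N(U)|_j\lesssim2^{3j/2}(\delta'+\Lambda^2)$. By (3.2) and (3.4), $2^{j/2}|W(t)|_j\lesssim\delta'+\Lambda^2$. Since $\|W-U\|_X\lesssim\delta'+\Lambda^2$, we conclude that $\Lambda\lesssim\delta'+\Lambda^2$. By continuity, every solution obeys (4.1) as long as it exists.

*Existence.* Let $J_n$ be the Fourier projection onto $\{1/n\le|\xi|\le n\}$. Apply $J_n$ to the right side of (3.1) and to the initial value of $U-\mathbf F$. This gives an ordinary differential equation for $U^n-\mathbf F$ in $J_nL^2$.

Estimate (4.3) holds for $U^n$, because $J_n$ is an orthogonal projection commuting with derivatives and with $\Delta_j$. For $t\le1$ and $j\le0$, (3.1), (3.4), (4.2) and (4.3) directly give $2^{j/2}|U^n|_j\lesssim\delta'+\Lambda^2$. Hence $U^n$ exists on $[0,1]$ and obeys the bounds of (4.1) there. Also $\partial_t(U^n-\mathbf F)$ is bounded in $L^2(0,1;L^2)$.

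By the Arzelà–Ascoli theorem, a subsequence converges in $C([0,1];H^{k'}_{\rm loc})$ for $3/2<k'<k$, with $\nabla^2y^n$ converging weakly in $L^2$. This suffices to pass to the limit in (3.1).

The limit is continuous in $X$. Indeed, the increments of $U-\mathbf F$ are continuous in $L^2$, which controls the low frequencies and each single block. In addition, (3.6) gives $\sum_{j\ge1}4^{jk}\sup_{[0,1]}|U-\mathbf F|_j^2<\infty$. The a priori estimate lets us repeat the construction on successive unit intervals.

*Uniqueness.* Any two solutions obey (4.1). Proposition 8 below, whose proof uses only that bound, shows that they coincide. ∎

### 4.2. Decay of differences

**Proposition 8.** *There is $K_0$ with the following property. Let $U_1,U_2$ be solutions with the same force and $\|U_i(0)\|_X+\|f\|_{\mathcal F}\le\delta$, with $\delta$ small. Let $K_0\delta\le\varepsilon\le\frac12$ and $-\frac32\le s_0\le\frac12$. Then $\tilde U=U_1-U_2$ satisfies*

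$$\|\tilde U(t)\|_{s,k-1}\lesssim N(1+t)^{-(s-s_0)/2}\quad\text{for }s_0\le s\le\tfrac32-\varepsilon,\qquad N=\|\tilde U(0)\|_{s_0,k-1}.$$

*The constant is independent of $\delta,\varepsilon,s_0,s$.*

*Proof.* Assume $N<\infty$. Put $s_1=\frac32-\varepsilon$ and $\alpha=\frac12(s_1-s_0)$. For finite $t_1$, let

$$\mathcal D=\sup_{0\le t\le t_1}\Big(\|\tilde U(t)\|_{s_0,k-1}+(1+t)^\alpha\|\tilde U(t)\|_{s_1,k-1}\Big).$$

Write $\tilde W=W(U_1)-W(U_2)$, so that $(\partial_t-L)\tilde W=\mathcal N_1+\mathcal N_2$.

First, $\mathcal D$ is finite. By (3.3) with $s=1/2$ we have $|\mathcal N_1+\mathcal N_2|_j\lesssim2^{3j/2}$ for $j\le0$. So $\tilde W$ is bounded in $Y^{s_0,k-1}$ on $[0,t_1]$. By Lemma 4(a), so is $\tilde U=(I+A)^{-1}\tilde W$.

Interpolation gives $\|\tilde U(t)\|_{s,k-1}\lesssim\mathcal D(1+t)^{-(s-s_0)/2}$ for $s_0\le s\le s_1$. It remains to show that $\mathcal D\lesssim N$.

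*Low frequencies.* Let $j\le0$ and put

$$z=4^j(1+t),\qquad\vartheta=\frac34+\frac{s_0}2,\qquad\vartheta'=\min\Big\{1,1+\frac{s_0}2\Big\}.$$

Then $0\le\vartheta\le\vartheta'\le1$, $\vartheta'\ge\frac14$ and $\alpha+\vartheta\ge\frac54$. Use (3.3) with $s=\max\{s_0,0\}$ for $\mathcal N_1$, and with $s=s_1$ for $\mathcal N_2$. Since $\int_0^t(1+\tau)^{-\alpha}d\tau\le4(1+t)^\vartheta$, we get

$$\int_0^t|\mathcal N_1|_j\,d\tau\lesssim\frac\delta\varepsilon\mathcal D\,2^{-js_0}z^{\vartheta'},\qquad\int_0^t|\mathcal N_2|_j\,d\tau\lesssim\frac\delta\varepsilon\mathcal D\,2^{-js_0}z^{\vartheta}.\tag{4.4}$$

We claim that

$$|\tilde W(t)-e^{tL}\tilde W(0)|_j\lesssim\frac\delta\varepsilon\mathcal D\,2^{-js_0}\min\{z^\vartheta,z^{-\alpha}\}.\tag{4.5}$$

For $z\le1$ this follows from (4.4). For $z\ge1$, split Duhamel's integral at $t/2$. By (3.4) and (4.4), the part over $[0,t/2]$ is at most $C\frac\delta\varepsilon\mathcal D2^{-js_0}ze^{-cz/2}$. On $[t/2,t]$, (3.3) with $s=s_1$ gives

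$$|\mathcal N_1+\mathcal N_2|_j\lesssim\frac\delta\varepsilon\mathcal D\,2^{j(2-s_1)}(1+t)^{-\alpha}.$$

Integration against $e^{-c4^j(t-\tau)}$ contributes a factor $4^{-j}$. This proves (4.5).

Finally, $|e^{tL}\tilde W(0)|_j\lesssim N2^{-js_0}e^{-cz}$, and $\|\tilde W-\tilde U\|_{s,k-1}\lesssim\frac\delta\varepsilon\|\tilde U\|_{s,k-1}$ for $s=s_0,s_1$. So the low frequencies contribute at most $C(N+\frac\delta\varepsilon\mathcal D)$ to $\mathcal D$.

*High frequencies.* Subtracting the equations (3.1) gives the system of Lemma 6 for $\tilde U$, with $w=v_1$ and

$$H_1=-v_1\cdot\nabla\tilde\sigma^\ell-\tilde\sigma\operatorname{div}v_1-\sigma_2\operatorname{div}\tilde v-\tilde v\cdot\nabla\sigma_2,\qquad H_2=Q(U_1)-Q(U_2).$$

Put $h=\delta+\|y_1\|_{1/2,k+1}+\|y_2\|_{1/2,k+1}$. By (4.1), $\int_t^{t+1}h^2\lesssim\delta^2$. The form of $Q$ gives

$$H_2=B_1\nabla^2\tilde y+B_2\nabla\tilde U+B_3\nabla\tilde y+B_4\tilde U,$$

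$$\|B_1\|_X+\|B_3\|_{1/2,k-1}\lesssim\delta,\qquad\|B_2\|_X+\|B_4\|_{1/2,k-1}\lesssim h .$$

Apply Lemma 4(a) with $s=s_1$ and the following triples, all admissible because $k>3/2$:

- $(k,k-1,k-1)$ for the first three terms of $H_1$, and $(k-1,k,k-1)$ for the last;
- $(k,k-2,k-2)$ for the terms with $B_1,B_2$, and $(k-1,k-1,k-2)$ for those with $B_3,B_4$.

This gives

$$[H_1]_{k-1}+[H_2]_{k-2}\lesssim\varepsilon^{-1}\big(h\|\tilde U\|_{s_1,k-1}+\delta[\tilde y]_k\big).$$

Use (3.5) with $r=k-1$. If $K_0$ is large, the term $[\tilde y]_k$ is absorbed, and

$$[\tilde U(t)]_{k-1}^2\lesssim e^{-ct}N^2+\frac{\mathcal D^2}{\varepsilon^2}\int_0^te^{-c(t-\tau)}h^2(1+\tau)^{-2\alpha}d\tau\lesssim\Big(N+\frac\delta\varepsilon\mathcal D\Big)^2(1+t)^{-2\alpha}.$$

Altogether $\mathcal D\le CN+CK_0^{-1}\mathcal D$. Take $K_0\ge2C$. ∎

### 4.3. Conclusion of the proof

**(i)** Let $U^n$ be the solution with $U^n(-n)=0$. By (4.1) and the compactness argument of Proposition 7, a subsequence converges to a solution $U_*$ on $\mathbb R$ with the stated bound.

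Given two small solutions on $\mathbb R$, apply Proposition 8 from time $-n$ with $s_0=\frac12$ and $s=1$. Their difference at time $t$ is $O((1+t+n)^{-1/4})$ in $Y^{1,k-1}$, so it vanishes. If $f$ is $T$-periodic, $U_*(\cdot+T)$ is another such solution and therefore equals $U_*$. The stationary case follows.

**(ii)** Apply Proposition 8 to $U$ and $U_*$, with $\delta$ replaced by a fixed multiple of $\delta$ and with $\varepsilon=K\delta/2$, where $K$ is large. This gives (1.3). It also gives $|\tilde U|_j\lesssim N2^{-js_0}(1+z)^{-\alpha}$ for $j\le0$ and $[\tilde U]_{k-1}\lesssim N(1+t)^{-\alpha}$. Take $s_0=s_p$ and sum the squares over $j$, using $s_*<s_1$, to get (1.4). Estimate (1.5) follows from $\|u\|_{L^\infty}\lesssim\delta^{-1}\|u\|_{s_*,k-1}$, valid for $k>5/2$.

**(iii)** Use Proposition 8 with $s_0=-\frac32$ and $\varepsilon=\frac12$. Fix $z_0\in(0,1]$, and choose $j=j(t)$ with $z\in(z_0/4,z_0]$. The first-order part of $L$ is skew-symmetric. Hence, on the spectrum of $\Delta_j$ and for $0\le\tau\le t$,

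$$\|e^{-\tau L}\|\lesssim1,\qquad\|e^{-\tau L}-I\|\lesssim\min\{1,2^j\tau\}.$$

Take the first component of the identity

$$e^{-tL}\Delta_j\tilde W(t)=\Delta_j\tilde W(0)+\int_0^te^{-\tau L}\Delta_j(\mathcal N_1+\mathcal N_2)\,d\tau .$$

By (4.4), $\mathcal N_1$ contributes $O(N2^{3j/2}z_0^{1/4})$. The first component of $\mathcal N_2$ vanishes, so by (3.3) its contribution is at most

$$CN2^{3j/2}\int_0^\infty\min\{1,2^j\tau\}(1+\tau)^{-5/4}d\tau=o(2^{3j/2})\qquad(t\to\infty).$$

Choose $z_0$ small. Then (2.1), applied to $\tilde\sigma_0$, gives $|\tilde W(t)|_j\ge c2^{3j/2}$ for large $t$. By Lemma 4(b) with $s=0$, $|A\tilde U|_j\lesssim N2^jt^{-3/4}=o(2^{3j/2})$. Hence $|\tilde U(t)|_j\gtrsim2^{3j/2}$, with $2^j\simeq t^{-1/2}$. ∎

## 5. A homogeneous solution of the adjoint problem

Write $\omega=x/|x|$. Let $E(x)=(I+\omega\otimes\omega)/(8\pi|x|)$ be the Oseen tensor, and let $R=\operatorname{diag}(-1,1,1)$. For a symmetric traceless matrix $M$, put

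$$V_M(x)=\frac{M\omega+2(\omega\cdot M\omega)\omega}{|x|}.$$

This field is divergence free. We consider two divergence-free fields $V$, each homogeneous of degree $-1$ and satisfying $V(Rx)=RV(x)$.

In case (B), $V=\lambda V_M$ with $M=\operatorname{diag}(-1,1,0)$.

In case (A), $V$ is the Landau solution

$$V=\frac2{|x|}\Big[\Big(\frac{1-\lambda^2}{(1-\lambda\omega_3)^2}-1\Big)\omega+\frac{\lambda(e_3-\omega_3\omega)}{1-\lambda\omega_3}\Big],\qquad0<\lambda<1 .$$

It is classical [13, 3, 10] that, with a pressure $p_V$ homogeneous of degree $-2$,

$$-\Delta V+\operatorname{div}(V\otimes V)+\nabla p_V=\beta(\lambda)e_3\,\delta_{x=0}.\tag{5.1}$$

Here $\beta$ is continuous and increasing, and $\beta(\lambda)=16\pi\lambda+O(\lambda^3)$. Expanding in $\lambda$ gives

$$V=\lambda V^{(1)}+\lambda^2V_{M'}+O(\lambda^3/|x|),\qquad V^{(1)}=\frac{2(e_3+\omega_3\omega)}{|x|},\quad M'=2\big(e_3\otimes e_3-\tfrac13I\big).\tag{5.2}$$

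**Lemma 9.** *For small $\lambda>0$ there are $\gamma\in(0,\frac1{10})$ and functions $\Phi,\Pi$, smooth on $\mathbb R^3\setminus\{0\}$ and homogeneous of degrees $\gamma-1$ and $\gamma-2$, such that*

$$\Delta\Phi+2(D\Phi)V=\nabla\Pi,\qquad\operatorname{div}\Phi=0\qquad(x\ne0).$$

*They satisfy $\Phi(Rx)=-R\Phi(x)$ and $\|\Phi-Ee_1\|_{C^1(S^2)}\lesssim\lambda$. Moreover*

$$\gamma=\tfrac7{15}\lambda^2+O(\lambda^3)\ \text{ in case (A)},\qquad\gamma=\tfrac35\lambda+O(\lambda^2)\ \text{ in case (B)}.$$

*Proof. Step 1: reduction to a scalar equation.* Let $0\le\gamma\le\frac1{10}$. We identify a homogeneous field with its trace on $S^2$. For $H$ homogeneous of degree $\gamma-3$, define

$$\mathcal R_\gamma H(x)=\int_{\mathbb R^3}\big[E(x-x')-\mathbf 1_{|x'|<|x|}E(x)\big]H(x')\,dx' .$$

This is homogeneous of degree $\gamma-1$. For $x\in S^2$, the bracket and its tangential derivatives in $x$ are $O(|x'|)$ near $0$, $O(|x-x'|^{-2})$ near $x$, and $O(|x'|^{-1})$ at infinity. Thus $\mathcal R_\gamma:C(S^2)\to C^1(S^2)$ is bounded uniformly in $\gamma$. It is also Lipschitz in $\gamma$, since differentiation in $\gamma$ only adds a factor $\log|x'|$.

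For $\Phi$ of degree $\gamma-1$, put $\mathcal K_\gamma\Phi=2(D\Phi)V$. As a map $C^1(S^2)\to C(S^2)$, both $\mathcal K_\gamma$ and its $\gamma$-derivative have norm $O(\lambda)$. Define

$$\Phi_\gamma=(I-\mathcal R_\gamma\mathcal K_\gamma)^{-1}\big(|x|^\gamma Ee_1\big).$$

The field $Ee_1$ has the symmetry $\Phi(Rx)=-R\Phi(x)$, and both operators preserve it. Consequently

$$\int_{S^2}\mathcal K_\gamma\Phi_\gamma\,d\omega=\chi(\gamma)e_1$$

for a continuous real function $\chi$.

Suppose that $\chi(\gamma)=\gamma>0$. Then $\int_{|x'|<|x|}\mathcal K_\gamma\Phi_\gamma\,dx'=|x|^\gamma e_1$, and therefore $\Phi_\gamma=E*\mathcal K_\gamma\Phi_\gamma$. So $\Phi_\gamma$ solves the required Stokes system, with the homogeneous pressure given by the usual convolution. Interior regularity for the Stokes system gives smoothness away from $0$. It remains to solve $\chi(\gamma)=\gamma$.

*Step 2: first order.* On $S^2$ one has $2D(Ee_1)=\frac{\omega_1}{4\pi}(I-3\omega\otimes\omega)$. Let $\operatorname{av}$ denote the mean over $S^2$. We use

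$$\operatorname{av}(\omega_i\omega_j)=\tfrac13\delta_{ij},\qquad\operatorname{av}(\omega_i\omega_j\omega_l\omega_n)=\tfrac1{15}(\delta_{ij}\delta_{ln}+\delta_{il}\delta_{jn}+\delta_{in}\delta_{jl}).$$

These give

$$\int_{S^2}e_1\cdot2D(Ee_1)V_M=\operatorname{av}\big(\omega_1(M\omega)_1-7\omega_1^2\,\omega\cdot M\omega\big)=\Big(\frac13-\frac{14}{15}\Big)M_{11}=-\frac35M_{11}.\tag{5.3}$$

In case (B) it follows that

$$\chi(\gamma)=\tfrac35\lambda+O(\lambda\gamma+\lambda^2).\tag{5.4}$$

*Step 3: second order in case (A).* The field $D(|x|^\gamma Ee_1)V^{(1)}$ is odd. So the term of order $\lambda$ in $\chi(\gamma)$ vanishes for every $\gamma$. Put

$$H=2D(Ee_1)V^{(1)},\qquad\Psi=\mathcal R_0H,\qquad I_2=\int_{S^2}e_1\cdot2(D\Psi)V^{(1)} .$$

By (5.2), (5.3) and $M'_{11}=-\frac23$,

$$\chi(\gamma)=\big(\tfrac25+I_2\big)\lambda^2+O(\lambda^2\gamma+\lambda^3).$$

Since $H$ is odd, $\Psi=E*\mathrm{p.v.}\,H$. Hence $-\Delta\Psi+\nabla\Pi_1=H$ and $\operatorname{div}\Psi=0$ away from $0$, with $\Pi_1$ homogeneous of degree $-2$.

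The field $\frac12(3|x|e_3-x_3x/|x|)$ is divergence free, and its Laplacian is $V^{(1)}$. Its $x_1$-derivative

$$w=\tfrac12\big(3\omega_1e_3-\omega_3e_1+\omega_1\omega_3\omega\big)$$

therefore satisfies $\operatorname{div}w=0$ and $\Delta w=\partial_1V^{(1)}$.

If $Z$ is homogeneous of degree $-2$, its flux through spheres is constant, so $\int_{S^2}\operatorname{div}Z=0$. This permits the following integrations by parts:

$$I_2=-\int_{S^2}\Psi\cdot\partial_1V^{(1)}=-\int_{S^2}\Psi\cdot\Delta w=\int_{S^2}(-\Delta\Psi+\nabla\Pi_1)\cdot w=\int_{S^2}H\cdot w .$$

On $S^2$ we have $H=\frac{\omega_1}{4\pi}(2e_3-10\omega_3\omega)$. Hence $I_2=\operatorname{av}(3\omega_1^2-14\omega_1^2\omega_3^2)=\frac1{15}$, and

$$\chi(\gamma)=\tfrac7{15}\lambda^2+O(\lambda^2\gamma+\lambda^3).\tag{5.5}$$

*Step 4.* In both cases $\chi(0)>0$ and $\chi(\frac1{10})<\frac1{10}$ for small $\lambda$. The intermediate value theorem gives a fixed point. Its expansion follows from (5.4) or (5.5). ∎

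## 6. Proof of Theorem 2

### 6.1. The far field of the periodic flow

Fix a smooth radial function $\zeta$, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. If $Z$ is divergence free and homogeneous of degree $n>-2$, then $\operatorname{curl}(Z\times x)=(n+2)Z$. Define

$$Z^\flat=(n+2)^{-1}\operatorname{curl}(\zeta Z\times x).$$

The fields $V^\flat$ and $\Phi^\flat$ are smooth and divergence free, and they equal $V$ and $\Phi$ for $|x|\ge2$. Using homogeneity and $Z^\flat-Z\in L^1$, we get

$$\|V^\flat\|_{1/2,k+1}\lesssim\lambda,\qquad|\Phi^\flat|_j\lesssim2^{-j(1/2+\gamma)}\quad(j\le1).\tag{6.1}$$

The second bound is uniform in $\lambda$, because $\|\Phi\|_{C^1(S^2)}\lesssim1$.

In case (B), the force is defined by

$$f_\lambda=-\Delta V^\flat+\operatorname{div}(V^\flat\otimes V^\flat).\tag{6.2}$$

It is smooth, odd and $O((1+|x|)^{-3})$. By Lemma 4(b), $\|f_\lambda\|_{\mathcal F}\simeq\lambda$ for small $\lambda$.

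In case (A), (2.1) and Lemma 4(a) give $|b|\lesssim\delta$. Rotate the coordinates so that $b=|b|e_3$ and $e=e_1$, and choose $\lambda$ with $\beta(\lambda)=|b|$.

In both cases $\lambda\lesssim\delta$, and the exponent $\gamma$ of Lemma 9 has the expansion stated in Theorem 2.

**Lemma 10.** *The field $v_*(t)-V^\flat$ is bounded in $Y^{0,k}$, and hence in $L^{5/2}$, uniformly in $t$.*

*Proof.* A bar denotes the time average, and $\mathbb P$ is the Leray projection. Call a distribution *negligible* if its blocks satisfy $|\cdot|_j=O(4^j)$ for $j\le0$. A function in $L^1((1+|x|)^{1/2}dx)$ with zero integral is negligible, because its Fourier transform is $O(|\xi|^{1/2})$.

We first show that

$$\mathbb P\big(\overline{\rho_*f}+\Delta V^\flat-\operatorname{div}(V^\flat\otimes V^\flat)\big)\quad\text{is negligible}.\tag{6.3}$$

In case (A), the field $-\Delta V^\flat+\operatorname{div}(V^\flat\otimes V^\flat)+\nabla(\zeta p_V)$ belongs to $C_c^\infty$. By (5.1) it differs from $b\,\delta_{x=0}$ by the divergence of a compactly supported distribution. Its integral is therefore $b$, which proves (6.3).

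In case (B), the expression in (6.3) is $\mathbb P(\sigma_*f)$. The system with this force is invariant under $(\sigma,v,\eta)(x)\mapsto(\sigma,-v,\eta)(-x)$. By uniqueness $\sigma_*$ is even, so $\sigma_*f$ is odd. Also $\sigma_*\in L^4$ and $(1+|x|)^{1/2}f\in L^{4/3}$. Again (6.3) follows.

Let $m_*=\rho_*v_*$ and $\bar m=\overline{m_*}$. The continuity equation gives $\operatorname{div}\bar m=0$. The product $\sigma_*v_*$ is bounded in $L^2$, and $m_*$ is periodic with $\partial_tm_*\in L^2_{\rm loc}(\mathbb R;L^2)$. Hence $m_*-\bar m$ and $v_*-\bar m$ are bounded in $L^2\cap X\subset Y^{0,k}$. By Lemma 4(b) with $s=0$, the tensors

$$m_*\otimes v_*-\bar m\otimes\bar m,\qquad\mu_*Dv_*-D\bar m=(\mu_*-1)Dv_*+D(v_*-\bar m)$$

are bounded in $Y^{-1,k-1}$. Their divergences are therefore negligible.

Average the momentum equation in time and use (6.3). The divergence-free field $d=\bar m-V^\flat\in X$ satisfies

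$$-\Delta d+\mathbb P\operatorname{div}(d\otimes\bar m+V^\flat\otimes d)=r,$$

with $r$ negligible. Thus $d=\mathcal Td+d_0$, where

$$\mathcal Td=\Delta^{-1}\mathbb P\operatorname{div}(d\otimes\bar m+V^\flat\otimes d)^\ell,\qquad d_0=d^h-\Delta^{-1}r^\ell\in Y^{0,k}.$$

By Lemma 4(b), $\mathcal T$ has norm $O(\delta)$ on both $X$ and $Y^{0,k}$. Hence $d=\sum_{n\ge0}\mathcal T^nd_0\in Y^{0,k}$. Since $v_*-V^\flat=(v_*-\bar m)+d$, the lemma follows. ∎

### 6.2. An almost conserved quantity

Let $N=\|\tilde U_0\|_{s_0,k-1}$ and $\tilde m=\rho v-\rho_*v_*$. Since $s_0<0$, (1.3) and interpolation give

$$\|\tilde U(t)\|_{L^2}+\|\tilde m(t)\|_{L^2}=O\big((1+t)^{s_0/2}\big).\tag{6.4}$$

Put $\Pi^\flat=\zeta\Pi$. By Lemma 9,

$$\psi:=\Delta\Phi^\flat+2(D\Phi^\flat)V^\flat-\nabla\Pi^\flat\in C_c^\infty .$$

Because $\gamma\le\frac1{10}$,

$$\Phi^\flat\in L^6\cap L^\infty,\qquad\nabla\Phi^\flat\in L^{5/3}\cap L^\infty,\qquad\Delta\Phi^\flat\in L^{6/5}\cap L^\infty,\qquad\Pi^\flat\in H^1.\tag{6.5}$$

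The fields $\Phi_n=\sum_{j\ge-n}\Delta_j\Phi^\flat$ belong to $H^\infty$ and are divergence free. Moreover $\nabla\Phi_n\to\nabla\Phi^\flat$ in $L^2$ and $\Phi_n\to\Phi^\flat$ in $L^6$. Define

$$J(t)=\lim_{n\to\infty}\langle\tilde m(t)-\tilde m(2t),\Phi_n\rangle-\langle\tilde\sigma(t)-\tilde\sigma(2t),\Pi^\flat\rangle .$$

We show that the limit exists, and then bound $|J|$ from above and below.

**Upper bound.** Test the difference of the momentum equations with $\Phi_n$, and the difference of the continuity equations with $\Pi^\flat$. The pressure and the term with $\mu'$ drop out. We use the identities

$$\rho v\otimes v-\rho_*v_*\otimes v_*=\tilde m\otimes v_*+v_*\otimes\tilde m+\rho\tilde v\otimes\tilde v-\tilde\sigma v_*\otimes v_*,$$

$$\mu Dv-\mu_*Dv_*=\mu D\tilde v+\tilde\mu Dv_*,\qquad\tilde\mu=\mu-\mu_* .$$

These tensors are bounded in $L^2$. In both cases $f$ is bounded in $L^{6/5}$. So we may let $n\to\infty$. Integrating the term $\mu D\tilde v$ by parts, we find $J(t)=-\int_t^{2t}\Theta\,d\tau$, where

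$$\begin{aligned}
\Theta={}&\big\langle\tilde m,\ \psi+2(D\Phi^\flat)(v_*-V^\flat)\big\rangle+\big\langle\rho\tilde v\otimes\tilde v-\tilde\sigma v_*\otimes v_*-2\tilde\mu Dv_*,\ D\Phi^\flat\big\rangle\\
&+\big\langle(\mu-\rho)\tilde v-\tilde\sigma v_*,\ \Delta\Phi^\flat\big\rangle+2\big\langle\tilde v,(D\Phi^\flat)\nabla\mu\big\rangle+\langle\tilde\sigma f,\Phi^\flat\rangle .
\end{aligned}$$

Thus $|\Theta|\lesssim\int|\tilde U|\,\Omega\,dx$, with

$$\Omega=|\psi|+|\nabla\Phi^\flat|\big(|v_*-V^\flat|+|\tilde v|+|v_*|^2+|\nabla U|+|\nabla U_*|\big)+|\Delta\Phi^\flat|\big(|U|+|U_*|\big)+|f||\Phi^\flat| .$$

In the first parenthesis, the first term is bounded in $L^{5/2}$ by Lemma 10, and the others are bounded in $L^2$. The fields $U$ and $U_*$ are bounded in $L^6\cap L^\infty$. By (6.5) and Hölder's inequality, $\Omega$ is bounded in $L^1\cap L^{6/5}$ uniformly in time. Therefore

$$|J(t)|\le C'\int_t^{2t}\|\tilde U(\tau)\|_{L^q}\,d\tau\qquad(6\le q\le\infty),\tag{6.6}$$

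with $C'$ independent of $t$. The temperature perturbation enters as a factor only through $\tilde\mu$. So if $\mu$ does not depend on $\theta$, (6.6) holds with $(\tilde\sigma,\tilde v)$ in place of $\tilde U$.

**Lower bound.** Recall that $\vartheta=\frac34+\frac{s_0}2$, and put

$$\varkappa=\vartheta-\frac{1-\gamma}2=\frac14+\frac{s_0+\gamma}2 .$$

Below, $o(\cdot)$ refers to $t\to\infty$ for a fixed solution. The constants in terms written $O(\delta Nt^\varkappa)$ are uniform.

By (6.4), the term with $\Pi^\flat$ and the blocks with $j\ge1$ contribute $O(t^{s_0/2})=o(t^\varkappa)$ to $J(t)$.

Since $F=0$, the second component of $\tilde W$ is $\tilde m$. On its solenoidal part, $e^{tL}$ acts as $e^{t\Delta}$. Estimate (4.5) with $\varepsilon=\frac12$ therefore gives, for $t\ge1$ and $j\le0$,

$$\big|\mathbb P(\tilde m(t)-e^{t\Delta}\tilde m_0)\big|_j\lesssim\delta N\,t^\vartheta\,2^{3j/2}(1+4^jt)^{-5/4}.$$

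By (6.1), replacing $\tilde m(t)$ by $e^{t\Delta}\tilde m_0$, and likewise at time $2t$, changes $J(t)$ by at most

$$C\delta Nt^\vartheta\sum_{j\le0}2^{j(1-\gamma)}(1+4^jt)^{-5/4}\lesssim\delta Nt^\varkappa .$$

For any $u\in Y^{s_0,k-1}$ and $j\le0$,

$$\big|\langle\Delta_j(e^{t\Delta}-e^{2t\Delta})u,\Phi^\flat\rangle\big|\lesssim\|u\|_{s_0,k-1}\,t^\varkappa\,(4^jt)^{1-\varkappa}e^{-c4^jt}.\tag{6.7}$$

The sum of the last two factors' product over $j$ is bounded, since $1-\varkappa\in[\frac12,\frac32]$. Lemma 4(a) gives $\|\tilde m_0-\tilde v_0\|_{s_0,k-1}\lesssim\delta N$. So replacing $\tilde m_0$ by $\tilde v_0$ costs $O(\delta Nt^\varkappa)$. Replacing $\Phi^\flat$ by $\Phi$ costs $O(t^{-3/4})=o(t^\varkappa)$, because $\Phi^\flat-\Phi\in L^1$ and $\tilde v_0\in L^2$. The blocks of the heat flow with $j\ge1$ decay exponentially. Hence

$$J(t)=\big\langle\tilde v_0,(e^{t\Delta}-e^{2t\Delta})\Phi\big\rangle+O(\delta Nt^\varkappa)+o(t^\varkappa).$$

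The transform $\hat\Phi$ is homogeneous of degree $-2-\gamma$ and locally square integrable away from $0$. Apply Plancherel's theorem, rescale $\xi$ by $t^{-1/2}$, and use (1.6). Estimate (6.7), which also holds for $\Phi$, dominates the dyadic shells. We obtain

$$\lim_{t\to\infty}t^{-\varkappa}\big\langle\tilde v_0,(e^{t\Delta}-e^{2t\Delta})\Phi\big\rangle=a\cdot\mathbf l,\qquad\mathbf l=\frac1{(2\pi)^3}\int|\xi|^{-2\vartheta}\big(e^{-|\xi|^2}-e^{-2|\xi|^2}\big)\hat\Phi(\xi)\,d\xi .$$

In polar coordinates, $\mathbf l$ is a positive multiple of $(\Delta_0\Phi)(0)$. The factor is bounded below uniformly in $\vartheta\in[0,\frac34]$ and $\gamma\in[0,\frac1{10}]$. By the reflection symmetry, $(\Delta_0\Phi)(0)$ is parallel to $e_1$. As $\lambda\to0$ it tends to $(\Delta_0Ee_1)(0)$. This is a positive multiple of $e_1$, because $\hat E=|\xi|^{-2}(I-\xi\otimes\xi/|\xi|^2)$.

Thus $|a\cdot\mathbf l|\ge c_1|a\cdot e_1|$ with a uniform $c_1>0$, and

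$$\liminf_{t\to\infty}t^{-\varkappa}|J(t)|\ge c_1|a\cdot e_1|-C\delta N .$$

With $K'=C/c_1$, the right side is positive by (1.6). Combine this with (6.6). Since $\varkappa-1=-\frac12(\frac32-\gamma-s_0)$, we obtain (1.7). ∎

### 6.3. Proof of Corollary 3

Take $\tilde U_0=(0,\tilde v_0,0)$ with

$$\widehat{\tilde v_0}(\xi)=\epsilon'\,|\xi|^{-s_0-3/2}e^{-|\xi|^2}e,$$

where $\epsilon'>0$ is as small as we like. Then $a=\epsilon'e$ and $N\lesssim\epsilon'$, uniformly in $s_0$. So (1.6) holds when $f$ is small.

For $p=1$ take $s_0=-3/2$, so that $\tilde v_0$ is a Gaussian. For $p>1$ take $s_0$ slightly below $s_p$. Then $|\tilde v_0|\lesssim(1+|x|)^{s_0-3/2}$, and hence $\tilde v_0\in L^p\cap H^\infty$.

Let $\frac32-\gamma<s<\frac32$. We may arrange that $\frac32-\gamma-s_0<s-s_p$. Since $\dot H^s\subset L^q$ with $q=6/(3-2s)\ge6$, the lower bound (1.7) contradicts (1.2). With $q=\infty$ it contradicts the rate $t^{-3/(2p)}$.

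Finally let $s\ge\frac32$, and use the data just chosen for the index $\frac32-\frac\gamma2$. If (1.2) held at $s$, interpolation with (6.4) would give (1.2) at $\frac32-\frac\gamma2$, which is false. ∎

## References

[1] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[2] W. Borchers, T. Miyakawa, On stability of exterior stationary Navier–Stokes flows, *Acta Math.* 174 (1995). For time-dependent incompressible basic flows, see [9].

[3] M. Cannone, G. Karch, Smooth or singular solutions to the Navier–Stokes system?, *J. Differential Equations* 197 (2004).

[4] R. Danchin, Global existence in critical spaces for flows of compressible viscous and heat-conductive gases, *Arch. Ration. Mech. Anal.* 160 (2001).

[5] N. Deguchi, On the stability of stationary compressible Navier–Stokes flows in 3D, *Math. Ann.* 390 (2024).

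[6] N. Deguchi, Stability analysis of time-periodic solutions to the Navier–Stokes–Fourier system in 3D whole space, arXiv:2601.00034.

[7] A. Decaster, D. Iftimie, On the asymptotic behaviour of solutions of the stationary Navier–Stokes equations in dimension 3, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 34 (2017).

[8] M. A. Gol'dshtik, N. I. Yavorskii, On submerged jets, *J. Appl. Math. Mech.* 50 (1986).

[9] T. Hishida, M. E. Schonbek, Stability of time-dependent Navier–Stokes flow and algebraic energy decay, arXiv:1412.0204.

[10] G. Karch, D. Pilarczyk, Asymptotic stability of Landau solutions to Navier–Stokes system, arXiv:1104.3589.

[11] K. Kang, H. Miura, T.-P. Tsai, Asymptotics of small exterior Navier–Stokes flows with non-decaying boundary data, *Comm. Partial Differential Equations* 37 (2012).

[12] A. Korolev, V. Šverák, On the large-distance asymptotics of steady state solutions of the Navier–Stokes equations in 3D exterior domains, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 28 (2011).

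[13] L. D. Landau, E. M. Lifshitz, *Fluid Mechanics*, 2nd ed., Pergamon, 1987, §23.

[14] H. Ma, S. Ukai, T. Yang, Time periodic solutions of compressible Navier–Stokes equations, *J. Differential Equations* 248 (2010).

[15] K. Tsuda, Perturbation theory of the compressible Navier–Stokes equations and its application, arXiv:2509.13012.

[16] M. Yamazaki, The Navier–Stokes equations in the weak-$L^n$ space with time-dependent external force, *Math. Ann.* 317 (2000).
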